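\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\KL}[2]{\mathcal{D}_{\mathrm{KL}}(#1\,\|\,#2)}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\op}[1]{\lVert #1\rVert_{\mathrm{op}}}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\mean}{mean}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Tr}{Tr}

\title{A Maximum Principle for Entropy Tensorization in Ising Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
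\maketitle

\begin{abstract}
Anari, Koehler and Vuong bounded the covariance matrix and the entropy
tensorization constant of an Ising model in terms of the norm and the diagonal
of its interaction matrix. Their proof rests on a trickle-down equation for
stochastic localization. We give a short deterministic proof that obtains both
bounds at once. The slack in the tensorization inequality, viewed as a function
of the interaction strength and the external fields, is a supersolution of a
heat equation, so it stays nonnegative. The estimates behind this are Pinsker's
and Jensen's inequalities. The resulting constant has a closed form and is never
larger than either of the original ones.
\end{abstract}

\section{Introduction}

An \emph{Ising model} is a probability measure on $\Omega=\{\pm1\}^n$ of the form
\begin{equation}\label{eq:ising}
 \nu(x)\propto\exp\Big(\tfrac12\ip{x}{Jx}+\ip{h}{x}\Big),
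\end{equation}
with $J$ symmetric and $h\in\R^n$. Changing the diagonal of $J$ leaves $\nu$
unchanged, so one may take $J$ to be positive semidefinite with constant
diagonal. A series of works \cite{BB19,EKZ22,AJK22,CE22,Lee24} established
dimension-free functional inequalities when $\op J<1$. Among them is
\emph{approximate tensorization of entropy} (ATE), which implies fast mixing of
the Glauber dynamics. The Curie--Weiss model shows that the threshold $1$ is
sharp, but the diagonal of its interaction matrix tends to zero. Anari, Koehler
and Vuong \cite{AKV24} discovered that the threshold increases as soon as the
diagonal is a positive fraction of the norm.

\paragraph{Our contribution.}
We prove the main theorem of \cite{AKV24} by one application of the parabolic
maximum principle. The proof is self-contained and uses no stochastic process.
It establishes ATE directly, and the covariance bound, which is the hard step in
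\cite{AKV24}, follows by linearization.

\subsection{Our results}

Throughout the paper,
\begin{equation}\label{eq:setting}
 J\succeq0,\qquad J_{ii}=\alpha\ \text{ for all } i,\qquad z=\op J,
 \qquad \eta=\alpha/z\in[0,1],
\end{equation}
with $\eta=0$ if $J=0$. For a uniform sign $X$ and an independent standard
Gaussian $g$, let
\[
 r(s)=\E\big[1-\tanh^2(sX+\sqrt s\,g)\big].
\]
Let $q_\eta$ be the continuous solution of the Volterra equation
\begin{equation}\label{eq:volterra}
 q_\eta(w)=r(\eta w)+\int_0^w q_\eta(s)^2\,ds,
\end{equation}
set to $+\infty$ from its blow-up time on. The theorem to be proved is stated in
Section~1.1 of \cite{AKV24} and proved in Section~4 there.

\begin{theorem}[Anari, Koehler and Vuong]\label{thm:akv}
Under \eqref{eq:setting}, for every $h\in\R^n$, the measure \eqref{eq:ising}
has $\op{\cov(\nu)}\le q_\eta(z)$ and satisfies ATE with constant
$\exp\big(\int_0^z q_\eta(w)\,dw\big)$.
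\end{theorem}

We obtain it from an explicit bound. Define
\[
 K=K(\alpha,z)=\Big(1-(z-\alpha)\,\frac{\ee^{\alpha}-1}{\alpha}\Big)^{-1}
\]
if the expression in parentheses is positive, and $K=\infty$ otherwise. The
fraction is read as $1$ at $\alpha=0$.

\begin{theorem}[Theorem~\ref{thm:ate} and Lemma~\ref{lem:compare} below]
\label{thm:main}
Under \eqref{eq:setting}, for every $h\in\R^n$, the measure \eqref{eq:ising}
satisfies ATE with constant $K$, and $\op{\cov(\nu)}\le K$. Moreover,
\[
 K\le q_\eta(z)\qquad\text{and}\qquad
 K\le \ee^{-\alpha}\exp\Big(\int_0^z q_\eta(w)\,dw\Big).
\]
In particular, Theorem~\ref{thm:akv} holds.
\end{theorem}

\begin{remark}[Spectral interpretation]
Suppose the model is given by a matrix $\tilde J$ with zero diagonal, and take
$J=\tilde J-\lambda_{\min}(\tilde J)I$. Then $\alpha=|\lambda_{\min}(\tilde J)|$
and $z-\alpha=\lambda_{\max}(\tilde J)$. For $0<\eta<1$, the constant $K$ is
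finite exactly when $z<\frac1\eta\log\frac1{1-\eta}$. At $\eta=1/2$ this
threshold is $2\log2\approx1.386$, whereas $q_{1/2}$ blows up near $1.18$.
\end{remark}

\subsection{Our techniques}

\paragraph{The earlier proof.}
The argument of \cite{AKV24} has two stages. The first bounds the covariance
under all external fields. It runs stochastic localization \cite{Eld13}, derives
the trickle-down equation from It\^o's formula, describes the final measure by a
Gaussian channel, and finds the worst single-site field by coupling two further
localization processes. The second stage converts the covariance bound into ATE,
using entropic stability, conservation of entropy \cite{CE22} and a
supermartingale lemma. We need none of these steps. What we take from
\cite{AKV24} is the path $t\mapsto tJ$ and the insight that the diagonal of $J$
should help.

\paragraph{One identity for both sides of the inequality.}
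ATE compares the relative entropy of two measures $\mu,\nu$ on the cube with the
sum of their relative entropies on its edges. Along the path $tJ$, the relative
entropy on \emph{any} subset of the cube obeys a heat equation in the external
field. The source term is $\frac12\ip{\delta}{J\delta}$, where $\delta$ is the
difference of the two means on that subset. For the whole cube this term works
against us and is at most $\frac z2|\delta|^2$. For an edge it works for us and
equals $\frac\alpha2|\delta|^2$. The supermartingale lemma retains only the sign
of the edge terms. We retain their size, and this is how the diagonal enters.

\paragraph{Optimizing over the external field.}
It remains to control the difference of means on the cube by the differences on
the edges. We get this from a first-order condition. Suppose that ATE holds with
constant $c$ for all external fields and is tight for some pair $\mu,\nu$. Then
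the slack has zero derivative in the field of $\nu$. This says precisely that
the difference of means on the cube is $c$ times the weighted sum of the
differences on the edges. So the loss is at most $zc^2$ and the gain is
$\alpha c$, in the same units, and the constant need only grow according to the
logistic equation $c'=zc^2-\alpha c$. Its solution with $c(0)=1$ has $c(1)=K$.
The maximum principle turns this outline into a proof.

\subsection{Some example applications}

\paragraph{Bounded operator norm.}
Let $\tilde J$ have zero diagonal and $\op{\tilde J}\le R<\log2$. Taking
$J=\tilde J+RI$ gives $\alpha=R$ and $z\le2R$. Hence ATE holds with constant
$1/(2-\ee^R)$, for every external field.

\paragraph{Sherrington--Kirkpatrick (SK) model.}
Here the entries $\tilde J_{ij}$, $i<j$, are independent
$\mathcal N(0,\beta^2/n)$, and $\op{\tilde J}=2\beta+o(1)$ with high
probability. The previous example gives $O(n\log n)$ mixing of the Glauber
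dynamics for $\beta<\frac12\log2\approx0.346$. This contains the range
$\beta\lesssim0.295$ of \cite{AKV24}. Larger ranges are now known for this
particular model, as we discuss next.

\subsection{Other related work}

Wang \cite{Wan26} proved optimal mixing in the SK model for $\beta<1/2$, by an
integrated Bakry--\'Emery argument followed by localization. Boban, Li and Oveis
Gharan \cite{BLO26} proved a spectral gap slightly beyond $1/2$, and a
zero-field spectral gap for all $\beta<1$ appears in \cite{OAI26}. For general
Ising models, Guo, Spielman and Zhang \cite{GSZ26} used Lorentzian polynomials
to show that the spectral gap is at least
$(1-\lambda_{\max}(\tanh\tilde J))/n$, with $\tanh$ applied entrywise. This
gives better covariance bounds than ours, for instance in the SK model. Combined
with localization, it offers another route to estimates like
Theorem~\ref{thm:akv}. Our aim is a short proof of the entropy inequality that
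depends on neither theory. A more elementary treatment of the passage from
covariance bounds to ATE was given by Chen, Chen, Yin and Zhang \cite{CCYZ24};
it takes the covariance bound as input.

Several of our ingredients are known. The heat equation of
Section~\ref{sec:heat} is a deterministic form of the evolution of entropy under
stochastic localization \cite{CE22} and the Polchinski flow \cite{BBD24}, and of
Verd\'u's formula for mismatched estimation \cite{Ver10}. Following the Glauber
Dirichlet form along a localization goes back to Eldan, Koehler and Zeitouni
\cite{EKZ22}; see \cite{Lee24} for entropy. The maximum principle is classical
\cite{PW67}, and giving $\mu$ and $\nu$ separate fields resembles the doubling
of variables for viscosity solutions \cite{CIL92}. The step we have not seen
elsewhere is the use of the first-order condition in the field to close the
differential inequality.

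\subsection{Organization}

Section~\ref{sec:prelim} fixes notation, Section~\ref{sec:heat} derives the heat
equation, and Section~\ref{sec:ising} proves Theorem~\ref{thm:main}.
Section~\ref{sec:ON} is a supplement on the $O(N)$ model. We do not treat the
results of \cite{AKV24} on general semi-log-concave spins or the polarized walk.

\section{Preliminaries}\label{sec:prelim}

We write $|\cdot|$ for the Euclidean norm and $x_{\sim i}$ for $x$ with
coordinate $i$ removed. An \emph{edge in direction $i$} is a pair of points of
$\Omega$ that differ only in coordinate $i$. The set $\cE_i$ of these edges is a
partition of $\Omega$. Sums over $e$ run over the edges in all directions.

Let $\mu,\nu$ be probability measures on $\Omega$ with full support. For a
nonempty set $S\subseteq\Omega$, let $\mu_S,\nu_S$ be their conditional laws on
$S$, and put
\[
 D_S=\mu(S)\,\KL{\mu_S}{\nu_S}\ge0,\qquad
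 \delta_S=\mean(\mu_S)-\mean(\nu_S)\in[-2,2]^n .
\]

\begin{definition}[See \cite{CMT15}]
The measure $\nu$ satisfies \emph{ATE with constant $C$} if
$D_\Omega\le C\sum_e D_e$ for every $\mu$. Equivalently, with
$f\propto\mu/\nu$ and $X\sim\nu$,
\begin{equation}\label{eq:ate}
 \Ent_\nu[f]\le C\sum_{i=1}^n\E\big[\Ent_{\nu(\cdot\mid X_{\sim i})}[f]\big].
\end{equation}
\end{definition}
Here $\Ent_\nu[f]=\E_\nu[f\log f]-\E_\nu[f]\log\E_\nu[f]$. By continuity, it
makes no difference whether we require \eqref{eq:ate} for $f>0$ or for $f\ge0$.

We use two textbook facts. First, if $\nu$ is a product measure and $X\sim\mu$,
the terms involving $\log\nu$ cancel in $\sum_eD_e-D_\Omega$, and the chain rule
for the Shannon entropy $H$ gives
\begin{equation}\label{eq:product}
 \sum_eD_e-D_\Omega=H(X)-\sum_{i=1}^nH(X_i\mid X_{\sim i})\ge0 .
\end{equation}
Second, for $e\in\cE_i$ the vector $\delta_e$ is supported on coordinate $i$,
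and $|\delta_e|$ is twice the total variation distance between $\mu_e$ and
$\nu_e$. So Pinsker's inequality reads
\begin{equation}\label{eq:pinsker}
 D_e\ge\tfrac12\,\mu(e)\,|\delta_e|^2 .
\end{equation}

\section{Heat equation for relative entropies}\label{sec:heat}

Fix $f:\Omega\to(0,\infty)$. For $t\in[0,1]$ and $y,u\in\R^n$, define weights
\begin{equation}\label{eq:weights}
 a_x=f(x)\exp\Big(\tfrac t2\ip{x}{Jx}+\ip{y}{x}\Big),\qquad
 b_x=\exp\Big(\tfrac t2\ip{x}{Jx}+\ip{y+u}{x}\Big).
\end{equation}
Write $a_S=\sum_{x\in S}a_x$ and $b_S=\sum_{x\in S}b_x$. From now on
$\mu(x)=a_x/a_\Omega$ and $\nu(x)=b_x/b_\Omega$. Thus $y$ tilts both measures,
$u$ tilts only $\nu$, and each $D_S$ is a smooth function of $(t,y,u)$. Let
\[
 \cL=\partial_t-\frac12\sum_{i,j}J_{ij}\,\partial_{y_i}\partial_{y_j},
 \qquad m=\mean(\mu).
\]

\begin{lemma}\label{lem:heat}
For every nonempty $S\subseteq\Omega$,
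\[
 \nabla_uD_S=-\mu(S)\,\delta_S,\qquad
 \cL D_S-\ip{Jm}{\nabla_yD_S}=\tfrac12\,\mu(S)\,\ip{\delta_S}{J\delta_S}.
\]
\end{lemma}

\begin{proof}
Since $\log(a_x/b_x)=\log f(x)-\ip ux$, we have
\begin{equation}\label{eq:expand}
 a_\Omega D_S=\sum_{x\in S}a_x\big(\log f(x)-\ip ux\big)-a_S\log\frac{a_S}{b_S}.
\end{equation}
The weights $a_x$ do not depend on $u$, and $\nabla_u\log b_S=\mean(\nu_S)$. So
the $u$-gradient of \eqref{eq:expand} is $-a_S\delta_S$, which is the first
identity.

Direct differentiation gives $\cL a_x=\cL b_x=0$, hence $\cL a_S=\cL b_S=0$. In
particular, $\cL$ annihilates the sum in \eqref{eq:expand}. The Hessian of the
function $(a,b)\mapsto a\log(a/b)$ is the quadratic form $a\,(da/a-db/b)^2$,
and $\nabla_ya_S/a_S-\nabla_yb_S/b_S=\delta_S$. The chain rule therefore gives
\[
 \cL(a_\Omega D_S)=-\cL\Big(a_S\log\frac{a_S}{b_S}\Big)
 =\tfrac12\,a_S\,\ip{\delta_S}{J\delta_S}.
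\]
On the other hand, $\cL a_\Omega=0$ and $\nabla_ya_\Omega=a_\Omega m$, so the
product rule gives
$\cL(a_\Omega D_S)=a_\Omega\big(\cL D_S-\ip{Jm}{\nabla_yD_S}\big)$. Divide by
$a_\Omega$.
\end{proof}

\section{Rapid mixing of Glauber dynamics in Ising models}\label{sec:ising}

\subsection{Approximate tensorization and covariance bound}

We first prove the explicit bound. The form of the maximum principle that it
uses is proved immediately afterwards.

\begin{theorem}\label{thm:ate}
Under \eqref{eq:setting}, for every $h\in\R^n$, the measure \eqref{eq:ising}
satisfies ATE with constant $K$, and its covariance matrix has norm at most $K$.
\end{theorem}

\begin{proof}
We may assume $K<\infty$. The function
\begin{equation}\label{eq:c}
 c(t)=\Big(1-(z-\alpha)\int_0^t\ee^{\alpha s}\,ds\Big)^{-1}
 \qquad\text{satisfies}\qquad c'+\alpha c=zc^2 .
\end{equation}
It is smooth and nondecreasing on $[0,1]$, with $c(0)=1$ and $c(1)=K$. Fix
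$f>0$ and, with the measures of Section~\ref{sec:heat}, define
\[
 \Phi(t,y,u)=c(t)\sum_eD_e-D_\Omega .
\]
The inequality $\Phi(1,h,0)\ge0$ is \eqref{eq:ate} for the model
\eqref{eq:ising}, with $C=K$. We show that $\Phi\ge0$ everywhere.

\paragraph{Initial value and a crude lower bound.}
At $t=0$ the measure $\nu$ is a product, so $\Phi(0,\cdot,\cdot)\ge0$ by
\eqref{eq:product}. For general $t$ we have
$0\le\frac t2\ip{x}{Jx}\le nz/2$. Hence, if we keep $\mu$ and replace $\nu$ by
the product measure proportional to $\exp\ip{y+u}{x}$, each $D_S$ changes by at
most $\mu(S)\,nz/2$. As $c\ge1$ and $\sum_e\mu(e)=n$, \eqref{eq:product} gives
$\Phi\ge-(n+1)nz/2$.

\paragraph{Differential inequality.}
Put
\[
 V=\sum_e\mu(e)\,|\delta_e|^2,\qquad \bar\delta=\sum_e\mu(e)\,\delta_e .
\]
Only edges in $\cE_i$ contribute to coordinate $i$ of $\bar\delta$, and their
weights $\mu(e)$ sum to one. Jensen's inequality in each coordinate thus gives
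$\bar\delta\in[-2,2]^n$ and $|\bar\delta|^2\le V$. Also
$\ip{\delta_e}{J\delta_e}=\alpha|\delta_e|^2$, because $\delta_e$ is supported
on one coordinate. By Lemma~\ref{lem:heat}, we have
$\nabla_u\Phi=\delta_\Omega-c\bar\delta$ and
\begin{align*}
 \cL\Phi-\ip{Jm}{\nabla_y\Phi}
 &=c'\sum_eD_e+\frac{\alpha c}2\,V-\frac12\ip{\delta_\Omega}{J\delta_\Omega}\\
 &\ge\frac{c'+\alpha c}2\,V-\frac z2\,|\delta_\Omega|^2
   &&\text{by \eqref{eq:pinsker} and $c'\ge0$}\\
 &\ge\frac z2\Big(|c\bar\delta|^2-|\delta_\Omega|^2\Big)
   &&\text{by \eqref{eq:c} and $V\ge|\bar\delta|^2$}\\
 &=-\frac z2\,\ip{c\bar\delta+\delta_\Omega}{\nabla_u\Phi}.
\end{align*}
Now $|Jm|\le z\sqrt n$ and $|c\bar\delta+\delta_\Omega|\le2(K+1)\sqrt n$.
Therefore $\cL\Phi\ge-M|\nabla\Phi|$ with $M=z(K+2)\sqrt n$, where $\nabla$ is
the gradient in $(y,u)$. Lemma~\ref{lem:max} below yields $\Phi\ge0$, which
proves ATE.

\paragraph{Covariance.}
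Let $X$ have law \eqref{eq:ising} and let $v\in\R^n$. Apply \eqref{eq:ate} to
$f(x)=1+\varepsilon\ip vx$. Comparing the terms of order $\varepsilon^2$ gives
\[
 \Var\ip vX\le K\sum_{i=1}^nv_i^2\,\E\big[\Var(X_i\mid X_{\sim i})\big]
 \le K|v|^2.\qedhere
\]
\end{proof}

\begin{lemma}[Maximum principle]\label{lem:max}
Let $\Phi$ be smooth and bounded below on $[0,1]\times\R^{2n}$, and nonnegative
at $t=0$. If $\cL\Phi\ge-M|\nabla\Phi|$ everywhere, for a constant $M\ge0$, then
$\Phi\ge0$.
\end{lemma}

\begin{proof}
The function $\rho=(1+|y|^2+|u|^2)^{1/2}$ has $|\nabla\rho|\le1$ and
$\nabla^2\rho\preceq I$. Let $A=M+1+\frac12\Tr J$ and $\varepsilon>0$. Since
$\Phi$ is bounded below, $\Phi+\varepsilon(At+\rho)$ attains its minimum. At a
minimum point with $t>0$ we would have
\[
 \partial_t\Phi\le-\varepsilon A,\qquad |\nabla\Phi|\le\varepsilon,\qquad
 \nabla^2\Phi\succeq-\varepsilon I .
\]
As $J\succeq0$, this would give
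$\cL\Phi\le-\varepsilon A+\frac\varepsilon2\Tr J<-\varepsilon M\le-M|\nabla\Phi|$,
a contradiction. So the minimum is attained at $t=0$, where the function is
positive. Let $\varepsilon\to0$.
\end{proof}

\subsection{Comparison with the Volterra equation}

The next lemma completes the proofs of Theorems~\ref{thm:main}
and~\ref{thm:akv}.

\begin{lemma}\label{lem:compare}
We have $K\le q_\eta(z)$ and
$K\le\ee^{-\alpha}\exp\big(\int_0^zq_\eta(w)\,dw\big)$.
\end{lemma}

\begin{proof}
Apart from being continuous and nonnegative, $r$ enters only through the bound
$r(s)\ge1-s$. To check this bound, let $Y=sX+\sqrt s\,g$. Bayes' rule gives
$\E[X\mid Y]=\tanh Y$, and $\tanh$ is $1$-Lipschitz, so
\[
 1-r(s)=\E[\tanh^2Y]=\E[X\tanh Y]
 =\tfrac12\,\E\big[\tanh(\sqrt s\,g+s)-\tanh(\sqrt s\,g-s)\big]\le s .
\]
Let $c$ be given by \eqref{eq:c}, set to $+\infty$ from its blow-up time on, so
that $c(1)=K$ in all cases. Let $Q(t)=q_\eta(tz)\ge0$. As long as both are
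finite, \eqref{eq:volterra}, \eqref{eq:c} and $c\ge1$ give
\[
 Q(t)\ge1-\alpha t+z\int_0^tQ^2,\qquad c(t)\le1-\alpha t+z\int_0^tc^2 .
\]
Thus $c(t)-Q(t)\le z\int_0^t(c+Q)(c-Q)$, and Gr\"onwall's inequality gives
$c\le Q$. In particular $c$ cannot blow up before $Q$, and $K\le Q(1)=q_\eta(z)$.

Finally, while $c$ is finite,
\[
 \log c(t)=\int_0^t\big(zc(s)-\alpha\big)\,ds\le\int_0^{tz}q_\eta(w)\,dw-\alpha t .
\]
If $K<\infty$, take $t=1$. Otherwise, let $t$ increase to the blow-up time of
$c$ to see that $\int_0^zq_\eta=\infty$.
\end{proof}

\section{Glauber dynamics in the \texorpdfstring{$O(N)$}{O(N)} model}\label{sec:ON}

This section is not needed for Theorem~\ref{thm:akv}. It shows that the same
argument handles spins on the sphere. Let $N\ge2$ and let $\sigma$ be the
uniform measure on $S^{N-1}$. We use one published result
\cite[Theorem~D.2]{DLS78}: every measure
$d\tau\propto\ee^{\ip\theta x}d\sigma$, $\theta\in\R^N$, has
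$\cov(\tau)\preceq I/N$. We call such a measure a \emph{tilt} of $\sigma$.

\begin{theorem}\label{thm:ON}
Assume \eqref{eq:setting}, and let $\nu$ have density proportional to
$\exp\big(\frac12\sum_{i,j}J_{ij}\ip{x_i}{x_j}+\sum_i\ip{h_i}{x_i}\big)$ with
respect to $\sigma^{\otimes n}$. Let $K_N=K(\alpha/N,z/N)$. Then \eqref{eq:ate}
holds with $C=K_N$ for all $f\ge0$ with $f\log f$ integrable, and
$\op{\cov(\nu)}\le K_N/N$.
\end{theorem}

\begin{proof}
Let $\tau$ be a tilt of $\sigma$. The Hessian of its log-Laplace transform is
the covariance of another tilt, so
$\log\E_\tau\,\ee^{\ip{\theta}{x-\mean(\tau)}}\le|\theta|^2/(2N)$. For any
$\tau'$, writing $\delta=\mean(\tau')-\mean(\tau)$, the Gibbs variational
principle gives
\begin{equation}\label{eq:sphere}
 \KL{\tau'}{\tau}\ge\sup_\theta\Big(\ip\theta\delta-\frac{|\theta|^2}{2N}\Big)
 =\frac N2|\delta|^2 .
\end{equation}
By truncation and dominated convergence we may assume that $f$ is bounded away
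from $0$ and $\infty$, which permits differentiation under the integral sign.

Repeat Section~\ref{sec:heat} and the proof of Theorem~\ref{thm:ate} with the
matrix $J\otimes I_N$. An edge in direction $i$ is now a sphere obtained by
fixing $x_{\sim i}$. Sums over points and over $\cE_i$ become integrals against
products of $\sigma$, and $\mu(e)$ becomes the marginal density of
$x_{\sim i}$. Product measures still satisfy ATE with constant $1$. The vector
$\delta_e$ is supported on block $i$, and the corresponding diagonal block of
$J\otimes I_N$ is $\alpha I_N$. The spins have norm one, so the bounds on
$\ip{x}{(J\otimes I_N)x}$, $|m|$, $|\bar\delta|$ and $|\delta_\Omega|$ are as
before, and each $\nu_e$ is a tilt of $\sigma$.

By \eqref{eq:sphere}, the right side of \eqref{eq:pinsker} gains a factor $N$.
The differential inequality therefore requires $Nc'+\alpha c=zc^2$. This is
solved by the function \eqref{eq:c} evaluated at $t/N$, whose value at $t=1$ is
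$K_N$. The covariance bound follows by linearization as before, now with
$\cov(X_i\mid X_{\sim i})\preceq I/N$.
\end{proof}

The bounds of \cite{AKV24} for this model are $Q_\eta(z/N)/N$ for the covariance
and $\exp\big(\int_0^{z/N}Q_\eta\big)$ for ATE, where $Q_\eta$ solves
\eqref{eq:volterra} with $1/(1+s)$ in place of $r(s)$. Since $1/(1+s)\ge1-s$,
the proof of Lemma~\ref{lem:compare} shows that Theorem~\ref{thm:ON} implies
both.

\begin{thebibliography}{CCYZ24}
\small

\bibitem[AJK+22]{AJK22}
N.~Anari, V.~Jain, F.~Koehler, H.~T.~Pham, and T.-D.~Vuong.
Entropic independence: optimal mixing of down-up random walks.
In \emph{STOC}, 2022.

\bibitem[AKV24]{AKV24}
N.~Anari, F.~Koehler, and T.-D.~Vuong.
Trickle-down in localization schemes and applications.
In \emph{STOC}, 2024. Full version: arXiv:2407.16104.

\bibitem[BB19]{BB19}
R.~Bauerschmidt and T.~Bodineau.
A very simple proof of the LSI for high temperature spin systems.
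\emph{J. Funct. Anal.} 276, 2019.

\bibitem[BBD24]{BBD24}
R.~Bauerschmidt, T.~Bodineau, and B.~Dagallier.
Stochastic dynamics and the Polchinski equation: an introduction.
\emph{Probab. Surv.} 21, 2024.

\bibitem[BLO26]{BLO26}
M.~Boban, A.~Li, and S.~Oveis Gharan.
Rank-1-perturbed trickledown theorems: mixing time of Glauber dynamics for the
Sherrington--Kirkpatrick model up to $\beta\le\frac12+\varepsilon$.
arXiv:2609.13138, 2026.

\bibitem[CMT15]{CMT15}
P.~Caputo, G.~Menz, and P.~Tetali.
Approximate tensorization of entropy at high temperature.
\emph{Ann. Fac. Sci. Toulouse Math.} 24, 2015.

\bibitem[CCYZ24]{CCYZ24}
X.~Chen, Z.~Chen, Y.~Yin, and X.~Zhang.
Rapid mixing at the uniqueness threshold.
arXiv:2411.03413, 2024.

\bibitem[CE22]{CE22}
Y.~Chen and R.~Eldan.
Localization schemes: a framework for proving mixing bounds for Markov chains.
In \emph{FOCS}, 2022.

\bibitem[CIL92]{CIL92}
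M.~G.~Crandall, H.~Ishii, and P.-L.~Lions.
User's guide to viscosity solutions of second order partial differential
equations. \emph{Bull. Amer. Math. Soc.} 27, 1992.

\bibitem[DLS78]{DLS78}
F.~J.~Dyson, E.~H.~Lieb, and B.~Simon.
Phase transitions in quantum spin systems with isotropic and nonisotropic
interactions. \emph{J. Stat. Phys.} 18, 1978.

\bibitem[Eld13]{Eld13}
R.~Eldan.
Thin shell implies spectral gap up to polylog via a stochastic localization
scheme. \emph{Geom. Funct. Anal.} 23, 2013.

\bibitem[EKZ22]{EKZ22}
R.~Eldan, F.~Koehler, and O.~Zeitouni.
A spectral condition for spectral gap: fast mixing in high-temperature Ising
models. \emph{Probab. Theory Related Fields} 182, 2022.

\bibitem[GSZ26]{GSZ26}
H.~Guo, D.~A.~Spielman, and X.~Zhang.
Subgaussian vector balancing by an Ising model.
arXiv:2610.18639, 2026.

\bibitem[Lee24]{Lee24}
H.~Lee.
Parallelising Glauber dynamics.
In \emph{APPROX/RANDOM}, 2024.

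\bibitem[OAI26]{OAI26}
OpenAI.
A spectral gap throughout the high-temperature Sherrington--Kirkpatrick phase.
Preprint, \texttt{github.com/openai/math}, 2026.

\bibitem[PW67]{PW67}
M.~H.~Protter and H.~F.~Weinberger.
\emph{Maximum Principles in Differential Equations}.
Prentice-Hall, 1967.

\bibitem[Ver10]{Ver10}
S.~Verd\'u.
Mismatched estimation and relative entropy.
\emph{IEEE Trans. Inform. Theory} 56, 2010.

\bibitem[Wan26]{Wan26}
S.~Wang.
Optimal mixing of Glauber dynamics for the Sherrington--Kirkpatrick model at
$\beta<1/2$. arXiv:2608.22159, 2026.

\end{thebibliography}
\end{document}
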